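\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\def\d{{\rm d}}
\def\eb{\bar\epsilon}
\begin{document}

\title{Long-range epidemic spreading with immunization:\\ dynamics at two loops and statics at three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the general epidemic process with infections distributed as $r^{-d-\sigma}$ in $d=3\sigma-\epsilon$ dimensions. The dynamic exponent $z$ and the spreading exponents $\delta$ and $\theta$, so far known to order $\epsilon$, are computed to order $\epsilon^2$. The static exponents, so far known to order $\epsilon^2$, are computed to order $\epsilon^3$. Near six dimensions our formulas reproduce the two-loop dynamic and three-loop static exponents of the short-range process. After resummation the series for $\nu$ comes markedly closer to published simulations than the lower orders.
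\end{abstract}

\section{Introduction}

An epidemic that leaves its victims immune has a continuous transition between extinction and survival. For local infections this is the general epidemic process (GEP), whose final clusters are those of isotropic percolation~\cite{Gra83,CG85,Jan85}. If the infection travels over distances $r$ with probability $\sim r^{-d-\sigma}$, mean-field theory applies for $\sigma<d/3$. Beyond this point the exponents depend on $\sigma$ and can be expanded in $\epsilon=3\sigma-d$.

We first recall what is known. Janssen {\it et al.}~\cite{JOWH} derived the one-loop results
\begin{equation}\label{oneloop}
1/\nu=\sigma-\eb+O(\epsilon^2),\qquad z=\sigma-\tfrac34\eb+O(\epsilon^2),\qquad \eb:=\epsilon/4,
\end{equation}
where $\nu=\nu_\perp$. Linder {\it et al.}~\cite{Linder} tested them by simulations in $d=2$, and Grassberger~\cite{Gra1,Gra2} did so in $d=1$ and $2$. The static exponents were carried to two loops by Theumann and Gusm\~ao~\cite{TG}. Precise estimates of $\nu$ now exist in one~\cite{Gori} and two~\cite{Liu} dimensions. The recent expansion of Li {\it et al.}~\cite{Li} around $(d,\sigma)=(6,2)$ is a static one-loop calculation. For the short-range GEP, $z$ is known analytically to two loops~\cite{Jan85} and numerically to three~\cite{Hnatic}. For the long-range process we know of no result for $z$ beyond~(\ref{oneloop}), and of none for $\nu$ beyond two loops.

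Here both series are extended by one order. At fixed $d<6$ we find
\begin{align}
z&=\frac{\sigma}{4}+\frac{3}{4\nu}+h\,\eb^2+O(\epsilon^3),\label{mainz}\\
\frac1\nu&=\sigma-\eb-c_2\eb^2-c_3\eb^3+O(\epsilon^4).\label{mainnu}
\end{align}
The new coefficients are $h(d)$ and $c_3(d)$, given in Eqs.~(\ref{h}) and~(\ref{c3}). The derivations are those of perturbative field theory. They are not theorems about the lattice model.

Section~2 sets up the action and its graphs. We derive~(\ref{mainz}) in Sect.~3 and~(\ref{mainnu}) in Sect.~4, and test both against the ordinary GEP in Sect.~5. Section~6 evaluates the coefficients and compares with published data.

\section{Field-theoretic action}

In suitable units the action reads~\cite{Jan85,JOWH}
\begin{equation}\label{action}
S=\int\d^dx\,\d t\;\tilde\phi\Bigl[\partial_t+\tau+(-\nabla^2)^{\sigma/2}+g\Phi-\frac g2\tilde\phi\Bigr]\phi,
\qquad \Phi(t)=\int_{-\infty}^t\d t'\,\phi(t').
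\end{equation}
For $d<6$ and small $\epsilon$ the Laplacian is irrelevant and is omitted. Divergences are regularized by continuation in $\epsilon$. Counterterms are local, so the L\'evy term is not renormalized and $2-\eta=\sigma$. For $\sigma<1$ this relation is a theorem~\cite{Hut}. Its validity close to $\sigma=2$ is debated~\cite{Liu,Li}, but that region is not needed here. The remaining exponents follow from $\nu$ and $z$~\cite{JOWH,Linder}:
\begin{equation}\label{rel}
\beta=\frac{\nu(d-\sigma)}2,\qquad \nu_\parallel=z\nu,\qquad \delta=\frac{d-\sigma}{2z},\qquad \theta=\frac\sigma z-1 .
\end{equation}
Here $t^{-\delta}$ is the survival probability and $t^\theta$ the mean number of infected sites.

A line with momentum $k$ and duration $t$ has weight $e^{-Et}$, where $E=\tau+|k|^\sigma$. At the vertex $\tilde\phi^2\phi$ a line branches, with weight $g$. At the vertex $\tilde\phi\phi\Phi$ two lines merge, with weight $-g$. Either incoming line may end on $\Phi$. Summing both choices shows that the durations are unconstrained and that the outgoing line starts at the later arrival time.

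Consequently the duration $T$ of a self-energy graph is the length of its \emph{longest directed path}. After a Laplace transform in time, an oriented graph with $L$ loops contributes its symmetry factor times
\begin{equation}\label{rule}
(-g^2)^L\int\prod_{i=1}^L\frac{\d^dk_i}{(2\pi)^d}\;\frac{\langle e^{-sT}\rangle}{\prod_\ell E_\ell}
\end{equation}
to the self-energy $\Sigma$. The average runs over independent exponential durations with rates $E_\ell$. This is a dynamical counterpart of the shortest-path rule of Ref.~\cite{JS}.

We write $\Gamma=s+\tau+|q|^\sigma-\Sigma$, $\int_k=S_d^{-1}\int\d^dk$ and $u_0=g^2S_d/(2\pi)^d$, where $S_d$ is the area of the unit sphere. The renormalized coupling has the fixed point $u^*=\eb+O(\epsilon^2)$~\cite{JOWH}.

\section{Scaling analysis of the dynamics}

\subsection{Two-loop graphs}

Let $\Gamma_s$ and $\Gamma_\tau$ be the derivatives of $\Gamma$ at $q=s=0$. In~(\ref{rule}) the first inserts $\langle T\rangle$ and the second inserts $\sum_\ell1/E_\ell$. Denote the rates for the momenta $k$, $p$ and $p-k$ by $A$, $B$ and $C$.

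We need two elementary facts. If $t_A$ is exponential with rate $A$ and $X\ge0$ is independent of it, then
\begin{equation}\label{max1}
\langle\max(t_A,X)\rangle=\langle X\rangle+\langle e^{-AX}\rangle/A .
\end{equation}
For $X=\max(t_B,t_C)$ one has
\begin{equation}\label{max2}
\langle X\rangle=\frac1B+\frac1C-\frac1{B+C},\qquad
\frac{\langle e^{-AX}\rangle}{A}=\frac1A-\frac1{A+B}-\frac1{A+C}+\frac1{A+B+C}.
\end{equation}

The one-loop bubble has symmetry factor $1/2$ and $\langle T\rangle=3/(2A)$. At two loops there are two graphs, each with symmetry factor $1/2$.

The \emph{bridge} has two initial lines $A$, two final lines $B$ and a crossbar $C$. The two orientations of the crossbar contribute equally. We condition on which initial line ends first and obtain
\begin{align}
T_a&=\frac1{2A}+\frac12\bigl\langle\max\bigl(t_B,\,t_B'+\max(t_A,t_C)\bigr)\bigr\rangle
+\frac12\Bigl[\frac1A+\bigl\langle\max(t_B,\,t_B'+t_C)\bigr\rangle\Bigr]\nonumber\\
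&=\frac3{2A}+\frac3{2B}+\frac1C-\frac1{2(A+C)}-\frac1{2(B+C)}-\frac1{4(A+B)}+\frac1{4(A+B+C)} .
\end{align}
The \emph{bubble with a self-energy insertion} has one orientation, for which
\begin{align}
T_b&=\bigl\langle\max\bigl(t_A,\,t_A'+t_A''+\max(t_B,t_C)\bigr)\bigr\rangle\nonumber\\
&=\frac9{4A}+\frac1B+\frac1C-\frac1{B+C}-\frac1{4(A+B)}-\frac1{4(A+C)}+\frac1{4(A+B+C)} .
\end{align}
Therefore, to two loops,
\begin{equation}
\Gamma_s=1-\frac34u_0\int_k\frac1{A^3}+u_0^2\int_k\!\int_pF_s,\qquad
\Gamma_\tau=1-u_0\int_k\frac1{A^3}+u_0^2\int_k\!\int_pF_\tau .
\end{equation}
Here $F_s=T_a/(A^2B^2C)+T_b/(2A^3BC)$. The function $F_\tau$ is obtained from it by replacing $T_a$ with $2/A+2/B+1/C$ and $T_b$ with $3/A+1/B+1/C$.

The integration is invariant under permutations of $A,B,C$. We write $\simeq$ for equality after symmetrization. The identities
\begin{gather*}
\frac1{(A+B)A^2BC^2}\simeq\frac1{2A^2B^2C^2},\qquad
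\frac1{(A+B+C)A^2B^2C}\simeq\frac1{3A^2B^2C^2},\\
\frac1{A+B}\Bigl(\frac1{A^2B^2C}+\frac1{A^3BC}\Bigr)=\frac1{A^3B^2C}
\end{gather*}
remove all but two of the composite denominators:
\begin{align}
F_s&\simeq\frac{15}{4A^3B^2C}+\frac7{12A^2B^2C^2}+\frac9{8A^4BC}-\frac1{2A^3BC(B+C)}+\frac1{8A^3BC(A+B+C)},\\
F_\tau&\simeq\frac5{A^3B^2C}+\frac1{A^2B^2C^2}+\frac3{2A^4BC}.
\end{align}

\subsection{A relation between $z$ and $\nu$}

In the ratio $R=\Gamma_s/\Gamma_\tau^{3/4}$ the one-loop terms cancel. So do the two-loop terms $1/(A^3B^2C)$ and $1/(A^4BC)$. Expanding the logarithm adds $\frac3{32}(\int_kA^{-3})^2$, which we write as an integral over $|p|>|k|$. Thus
\begin{equation}\label{lnR}
\ln R=u_0^2\int_k\!\int_p\biggl\{-\frac1{6A^2B^2C^2}+\frac1{A^3}\biggl[-\frac1{2BC(B+C)}+\frac1{8BC(A+B+C)}+\frac{3\cdot\mathbf 1_{|p|>|k|}}{16B^3}\biggr]\biggr\}.
\end{equation}

This integral has no subdivergence. The only candidate is the region $p\to\infty$ at fixed $k$, where the square bracket has leading term $(-\frac14+\frac1{16}+\frac3{16})B^{-3}=0$. Only the overall pole remains:
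\[
\ln R=u_0^2\,\tau^{-2\epsilon/\sigma}\Bigl[\frac h{2\epsilon}+O(1)\Bigr].
\]
The constant $h$ is the $p$-integral of the curly bracket at $\tau=0$, $|k|=1$ and $\sigma=d/3$.

The derivative $\d\ln R/\d\ln\tau$ needs no renormalization factor. It is therefore a finite function of the running coupling $u$, namely $-hu^2/\sigma+O(\epsilon u^2,u^3)$. On the other hand, the scaling form $\Gamma=\tau^{\sigma\nu}\mathcal F(s\tau^{-\nu z})$ gives
\[
\frac{\d\ln R}{\d\ln\tau}\;\to\;\nu\Bigl[\sigma-z-\frac34\Bigl(\sigma-\frac1\nu\Bigr)\Bigr].
\]
Equating the two at $u=u^*$, with $\sigma\nu=1+O(\epsilon)$, yields Eq.~(\ref{mainz}). Only the one-loop value of $u^*$ has been used.

\subsection{The constant $h$}

Now $B=|p|^{d/3}$ and $C=|p-n|^{d/3}$, with a unit vector $n$. Define
\begin{gather}
a(x)=\frac{\Gamma(d/2-x)}{\Gamma(x)},\qquad a_0=a(d/3),\qquad \rho=\tfrac12\Gamma(d/2)\,a_0^3,\\
\Psi=\psi(1)+\psi(d/2)-\psi(d/3)-\psi(d/6).
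\end{gather}
The standard convolution formula is
\[
\int\d^dp\,|p|^{-2\alpha}|p-n|^{-2\alpha'}=\pi^{d/2}a(\alpha)\,a(\alpha')\,a(d-\alpha-\alpha').
\]
It gives $\int_p(BC)^{-2}=\rho$. Expanded at its pole, it also gives $\int_{|p|<\Lambda}(B^2C)^{-1}=\ln\Lambda+\Psi/2+o(1)$, and the same for $(BC^2)^{-1}$. We insert
\begin{align*}
\frac1{BC(1+B+C)}&=\frac1{BC(B+C)}-\frac1{BC(B+C)(1+B+C)},\\
\frac1{BC(B+C)}&=\frac1{4B^2C}+\frac1{4BC^2}-\frac{(B-C)^2}{4B^2C^2(B+C)}
\end{align*}
into~(\ref{lnR}). The logarithms cancel, leaving
\begin{equation}\label{h}
\boxed{\;h=-\frac\rho6-\frac3{32}\,(\Psi-M)-\frac K8\;}
\end{equation}
with the convergent integrals
\begin{equation}\label{MK}
M=\int_p\frac{(B-C)^2}{B^2C^2(B+C)},\qquad K=\int_p\frac1{BC(B+C)(1+B+C)} .
\end{equation}

The first can be reduced further. An inversion about $n$ maps $p$ to a point $y$ with $|y|=|p|/|p-n|$ and $|y-n|=1/|p-n|$. The only angular dependence left is $|y-n|^{-d}$. For $|y|<1$ its average is $1/(1-|y|^2)$, by Poisson's formula, and the region $|y|>1$ contributes equally. With $t=|y|^{d/3}$ we obtain
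\begin{equation}\label{M}
M=\frac6d\int_0^1\frac{(1-t)^2\,\d t}{(1+t)(1-t^{6/d})} .
\end{equation}

\section{Scaling analysis of the statics}

\subsection{Skeleton equations}

The static limit of~(\ref{action}) is the cubic field theory of the $Q$-state Potts model at $Q\to1$~\cite{Jan85,JT}. We treat it by the skeleton bootstrap of Polyakov and Migdal~\cite{Pol,Mig,MT}, used in the manner of Ref.~\cite{VPH}. At the fixed point the full propagator is a pure power, and the full vertex has the conformal form. The bare vertex drops out, so the full vertex equals the sum of its skeleton graphs. For conformal invariance of long-range fixed points see Ref.~\cite{Paulos}.

The field has dimension $\Delta=(d-\kappa)/3$, where $\kappa=\epsilon/2$. The vertex with an insertion of $\tau$ obeys the same type of equation, with an external line of dimension $1/\nu$. To treat both at once, give each line $\ell$ its own dimension $\Delta_\ell$ and the propagator $|x|^{-2\Delta_\ell}$. At each vertex put $\kappa_v=d-\Delta_1-\Delta_2-\Delta_3$. Ordinary vertices have $\kappa_v=\kappa$, while the insertion has
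\[
\kappa_v=\kappa':=\sigma-1/\nu .
\]

Let $[D_1,D_2,D_3]=|x_{12}|^{D_3-D_1-D_2}|x_{23}|^{D_1-D_2-D_3}|x_{31}|^{D_2-D_3-D_1}$. We normalize the amputated vertex as
\begin{equation}
V=\frac{[d-\Delta_1,d-\Delta_2,d-\Delta_3]}{\pi^d\,a(\frac{d+\kappa_v}2)\,a(\Delta_1)a(\Delta_2)a(\Delta_3)} .
\end{equation}
All integrations use the star-triangle relation~\cite{DPP}, valid for $\alpha_1+\alpha_2+\alpha_3=d$:
\begin{equation}\label{star}
\int\d^dx_0\prod_{i=1}^3|x_0-x_i|^{-2\alpha_i}=\pi^{d/2}a(\alpha_1)a(\alpha_2)a(\alpha_3)\,[\alpha_1,\alpha_2,\alpha_3].
\end{equation}
Put $\tilde a_i=a(\Delta_i+\kappa_v/2)$. Attaching propagators to two or to three legs of $V$ gives, respectively,
\begin{equation}\label{legs}
\frac{\tilde a_3}{a(\Delta_3)}\,[\Delta_1,\Delta_2,d-\Delta_3]\qquad\mbox{and}\qquad
\pi^{d/2}\tilde a_1\tilde a_2\tilde a_3\,[\Delta_1,\Delta_2,\Delta_3].
\end{equation}
The first expression shows that $V$ is a point vertex when $\kappa_v=0$.

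By conformal covariance each skeleton graph is a multiple of $V$. To find the multiple, we close its three legs on one more vertex. Let $I_G$ be the integral of the resulting closed graph $G$, with three of its points held at $0$, $n$ and $\infty$. The multiple is $I_G/I_0$, where $I_0$ belongs to two vertices joined by three lines.

It is convenient to rescale lines and vertices by
\begin{equation}\label{hat}
\hat I_G=I_G\;\frac{\prod_\ell a(\Delta_\ell)}{\prod_v\tilde a_1\tilde a_2\tilde a_3}.
\end{equation}
This only redefines the squared coupling, which we call $\hat u$, and does so identically in both equations. From~(\ref{legs}),
\begin{equation}\label{I0}
\hat I_0=\frac{\pi^{-d/2}}{a(\frac{d+\kappa_v}2)\,\tilde a_1\tilde a_2\tilde a_3}.
\end{equation}
The two skeleton equations are
\begin{equation}\label{skel}
\hat I_0=\sum_G n_G\,t_G\,\hat u^L\hat I_G,\qquad\qquad
\hat I_0=\sum_G n_G\,t'_G\,\hat u^L\hat I_G .
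\end{equation}
In the first, all lines have dimension $\Delta$. In the second, one marked line has dimension $1/\nu$.

The sums run over cubic graphs with $2L+2$ vertices in which no cut of at most three lines does more than isolate one vertex. Up to $L=3$ there are four of them, listed in Table~1. The combinatorial weight is $n_G=6(2L+2)/|{\rm Aut}\,G|$.

The Potts factor of a closed graph is its flow polynomial $\mathcal P_G(Q)$. An insertion of $\tau$ carries no index, so the marked line is deleted. Dividing by the corresponding factors of $I_0$ gives $t_G=-\mathcal P_G'(1)$, while $t_G'$ is the average of $\mathcal P'_{G-\ell}(1)$ over the lines $\ell$.

All graphs needed are closed ladders. With $m$ rungs their flow polynomial is
\[
(Q-2)^m+(Q-1)(Q-3)^m+(-1)^m\times
\begin{cases}Q^2-3Q+1&\mbox{(untwisted)},\\-1&\mbox{(twisted)}.\end{cases}
\]
Deleting a line turns the tetrahedron into the two-vertex graph, $K_{3,3}$ into the tetrahedron, and the cube into the prism. The twisted four-rung ladder becomes $K_{3,3}$ for four of its lines and the prism for the other eight.

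\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c}
$G$&$L$&$n_G$&$t_G$&$t_G'$\\\hline
tetrahedron&1&1&$-2$&$-1$\\
$K_{3,3}$&2&$1/2$&5&2\\
cube&3&1&$-11$&$-4$\\
twisted ladder, four rungs&3&3&$-12$&$-13/3$
\end{tabular}
\caption{Closed skeleton graphs and their weights.}
\end{table}

\subsection{The four graphs}

Skeleton graphs have no divergent subgraphs, so $\hat I_G$ is analytic near $\Delta_\ell=d/3$. We need the tetrahedron to second order around this point, $K_{3,3}$ to first order, and the other two graphs at the point itself. Write $L_1$ and $L_2$ for the first two derivatives of $\ln a$ at $d/3$:
\[
L_1=-\psi(d/6)-\psi(d/3),\qquad L_2=\psi'(d/6)-\psi'(d/3).
\]

\paragraph{Tetrahedron.} Label the vertices $0,\dots,3$. Let $D_i$ be the dimension of the line $0i$, and $E_i$ that of the opposite line. Suppose first that $\kappa_0=0$, so that vertex $0$ is a point $x_0$.

Attach to the vertices $1,2,3$ their lines to $x_0$, and also the lines $E_3,E_1,E_2$ respectively. By~(\ref{legs}) this gives the factor $a(E_2+\kappa_1/2)/a(E_2)$ and its cyclic images. Three points remain besides $x_0$, and we hold them fixed. The integral over $x_0$ is a star~(\ref{star}), with the exponent
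\[
D_1+\tfrac12(\kappa_1-\kappa_3)=E_1+\tfrac12\kappa_2
\]
and its cyclic images. We have now collected the factors $\tilde a$ for all six ends of the lines $E_i$. They cancel in~(\ref{hat}), leaving
\begin{equation}\label{tet}
\hat I_1=\frac{\pi^{d/2}}{a(q_1)a(q_2)a(q_3)},\qquad q_i=D_i+\tfrac12(\kappa_0+\kappa_i).
\end{equation}

Since $q_1=E_1+\frac12(\kappa_2+\kappa_3)$, and likewise for $q_2$ and $q_3$, this expression has the full symmetry of the tetrahedron. It is therefore exact whenever any one $\kappa_v$ vanishes. The four $\kappa_v$ are independent linear functions of the six dimensions. By analyticity, the error of~(\ref{tet}) is divisible by $\kappa_0\kappa_1\kappa_2\kappa_3$. It is of fourth order and can be ignored.

\paragraph{The graph $K_{3,3}$.} All lines are equivalent, so to first order $\hat I_2$ depends only on $\sum_v\kappa_v$. Give one line the dimension $d/3-\lambda$ and all others $d/3$. Then four vertices are points and $\sum_v\kappa_v=2\lambda$.

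Attach three propagators to one end of the special line and two to the other. Put the point-like neighbours of the first end at $0$ and $\infty$, and the remaining point of the line at $n$. Equations~(\ref{legs}) and~(\ref{hat}) give
\begin{equation}
\hat I_2=\frac{\pi^{d/2}}{a_0^4\,a(d/3+\lambda/2)^2}\int\frac{\d^dx\,\d^dx'\;|x-x'|^\lambda}{(|x||x'|)^{2d/3}\,(|x-n||x'-n|)^{2d/3+\lambda}} .
\end{equation}
Let $x$ and $x'$ be independent with the probability density $(|x||x-n|)^{-2d/3}/(\pi^{d/2}a_0^3)$. This law is invariant under inversion about $n$, so $\langle\ln|x-n|\rangle=0$. Hence
\begin{equation}\label{Y}
\hat I_2=\pi^{3d/2}\Bigl[1+\tfrac12(Y-L_1)\sum_v\kappa_v+\dots\Bigr],\qquad Y:=\bigl\langle\ln|x-x'|\bigr\rangle .
\end{equation}

\paragraph{Cube and twisted ladder.} Here all vertices are points. Integrating four non-adjacent corners of the cube with~(\ref{star}) leaves a tetrahedron with lines $|x|^{-2d/3}$. Thus $\hat I_{\rm cube}=\pi^{5d/2}a_0^3$.

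Draw the twisted ladder as an octagon $0,\dots,7$ with its four long diagonals, and integrate the vertices $0$, $2$ and $5$. What remains is the pentagon $(1,4,3,7,6)$, with sides $|x|^{-2d/3}$ and diagonals $|x|^{-d/3}$. Thus $\hat I_{\rm ladder}=\pi^{5d/2}a_0^3\,W$, where
\begin{equation}\label{W}
W=\frac1{\pi^da_0^6}\int\frac{\d^dx\,\d^dx'}{\bigl(|x|\,|x-x'|\,|x'-n|\bigr)^{2d/3}\,\bigl(|x'|\,|x-n|\bigr)^{d/3}} .
\end{equation}

\subsection{Three-loop results}

In the second equation~(\ref{skel}), one $q_i$ equals $\Delta+\kappa$ and the other two equal $\Delta+(\kappa+\kappa')/2$. Moreover $\sum_v\kappa_v=4\kappa+2\kappa'$ for $K_{3,3}$. The graphs of the first equation follow by setting $\kappa'=\kappa$. From~(\ref{I0}) and~(\ref{tet}),
\begin{align}
-\frac{2\pi^d}{\Gamma(d/2)}\frac{\hat I_0}{\hat I_1}
&=\frac{\kappa'\,\Gamma(\frac{d+\kappa'}2)}{\Gamma(\frac d2)\Gamma(1-\frac{\kappa'}2)}\;
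\frac{a(\Delta+\kappa)\,a(\Delta+\frac{\kappa+\kappa'}2)^2}{a(\Delta+\frac{\kappa'}2)^2\,a(\Delta+\kappa-\frac{\kappa'}2)}
=e^{L_1\kappa-L_2\kappa^2/12}f(\kappa'),\\
f(\kappa')&=\kappa'\exp\Bigl[\tfrac12\Psi\kappa'+\tfrac18\bigl(\psi'(\tfrac d2)-\psi'(1)-L_2\bigr)\kappa'^2+\tfrac56L_2\kappa\kappa'+O(\epsilon^3)\Bigr].\label{f}
\end{align}
Also $\hat I_2/\hat I_1=\pi^da_0^3\,[1+Y(2\kappa+\kappa')-L_1\kappa+O(\epsilon^2)]$.

Divide~(\ref{skel}) by $\hat I_1$ and set $U=2\pi^d\hat u\,e^{-L_1\kappa+L_2\kappa^2/12}/\Gamma(d/2)$. With Table~1 the equations become, up to $O(\epsilon^4)$,
\begin{align}
f(\kappa)&=2U-\tfrac52\rho\,(1+3Y\kappa)\,U^2+(11+36W)\rho^2U^3,\\
f(\kappa')&=U-\rho\,\bigl(1+Y(2\kappa+\kappa')\bigr)U^2+(4+13W)\rho^2U^3 .
\end{align}
Put $b=f(\kappa)/2$ and eliminate $U$. In the highest order we may use $\kappa=2b$ and $\kappa'=b$. This gives
\begin{equation}
f(\kappa')=b+\tfrac14\rho\,b^2+\Bigl[\tfrac52\rho Y-\bigl(\tfrac78+5W\bigr)\rho^2\Bigr]b^3 .
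\end{equation}
Finally take logarithms and insert~(\ref{f}), with $\kappa=2\eb$ and $\kappa'=\eb+c_2\eb^2+c_3\eb^3$. The first order gives
\begin{equation}\label{c2}
c_2=\frac\Psi2+\frac\rho4 ,
\end{equation}
which is the order reached in Ref.~\cite{TG}. The second order gives
\[
c_3-\tfrac12c_2^2=-\tfrac12\Psi c_2+\tfrac14\rho\Psi+\tfrac38\bigl(\psi'(\tfrac d2)-\psi'(1)-L_2\bigr)+\tfrac53L_2-\bigl(\tfrac{29}{32}+5W\bigr)\rho^2+\tfrac52\rho Y,
\]
that is,
\begin{equation}\label{c3}
\boxed{\;c_3=-\frac{\Psi^2}8+\frac{\rho\Psi}4+\frac38\bigl[\psi'(\tfrac d2)-\psi'(1)\bigr]+\frac{31}{24}L_2+\frac52\rho Y-\Bigl(\frac78+5W\Bigr)\rho^2\;}
\end{equation}

\section{Comparison with the ordinary GEP}

The skeleton equations depend on the propagator only through $\Delta$. In~(\ref{lnR}) the term $1/(A^4BC)$, which would renormalize the Laplacian, has cancelled. Both results must therefore also hold at the short-range fixed point in $d=6-\epsilon_6$, with $\sigma$ replaced by $2-\eta$. This gives a test that does not depend on where the crossover lies. The input is~\cite{Bonfim}
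\[
\eta=-\frac{\epsilon_6}{21}-\frac{206}{9261}\epsilon_6^2+\Bigl(\frac{256\,\zeta(3)}{7203}-\frac{93619}{8168202}\Bigr)\epsilon_6^3,\qquad
\eb=\frac{\epsilon_6-3\eta}4 .
\]

At $d=6$ we have $\rho=L_2=1$ and $\Psi=1/2$, and $c_2=\frac12+\frac5{24}\epsilon_6+\dots$ nearby. Expanding~(\ref{Y}) and~(\ref{W}) in Gegenbauer polynomials $C_{m-2}^2$~\cite{CKT} gives
\begin{align*}
W&=\sum_{m\ge2}\frac1{3m}\Bigl[\frac3{m^2}+\frac5{m^2-1}+\frac1{(m-1)^2}+\frac1{(m+1)^2}\Bigr]=\zeta(3)-\frac13,\\
Y&=\frac38+\sum_{m\ge2}\frac1{m^3}-\frac16\sum_{m\ge3}w(m)+\frac16\sum_{m\ge2}w(-m)=\zeta(3)-\frac56,
\end{align*}
where $w(m)=(m+1)(3m-2)/[m^2(m-1)^2(m-2)]$. Hence $c_3=-\frac38-\frac52\zeta(3)$, and~(\ref{mainnu}) becomes
\begin{equation}
\frac1\nu=2-\frac5{21}\epsilon_6-\frac{653}{18522}\epsilon_6^2+\Bigl(\frac{356\,\zeta(3)}{7203}-\frac{332009}{32672808}\Bigr)\epsilon_6^3 .
\end{equation}
This is the known three-loop series for percolation~\cite{Bonfim}.

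For the dynamics, (\ref{M}) gives $M=2\ln2-1$. In $K$ put $y=|2p-n|^2$. Then $B+C=(1+y)/2$, and the angular average of $1/B$ is $4j(y)$. Here $j=1-y/3$ for $y<1$ and $j=1/y-1/(3y^2)$ for $y>1$. Thus
\[
K=\frac12\int_0^\infty\frac{y^2j(y)\,\d y}{(y+1)^2(y+3)}=4\ln2-\frac94\ln3-\frac16,\qquad
h=-\frac{55}{192}-\frac5{16}\ln2+\frac9{32}\ln3 .
\]
Equation~(\ref{mainz}) now reads
\begin{equation}
z=2-\frac{\epsilon_6}6-\Bigl[\frac{937}{588}+\frac{45}{49}\Bigl(\ln2-\frac9{10}\ln3\Bigr)\Bigr]\Bigl(\frac{\epsilon_6}6\Bigr)^2 .
\end{equation}
This is exactly Janssen's two-loop result~\cite{Jan85,JT}.

\section{Numerical analysis}

\subsection{Evaluation of the constants}

\paragraph{$M$ and $K$.} Partial fractions in~(\ref{M}) give
\[
M(1)=2+3\ln\tfrac43-\frac{2\pi}{3\sqrt3},\qquad M(2)=3\ln\tfrac43,\qquad M(3)=2-2\ln2 .
\]
In $d=3$ the measure is $\frac12BC\,\d B\,\d C$, so $K(3)=\frac12\ln2$ and
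\begin{equation}
h(3)=-\frac{\pi^2}{24}-\frac{\ln2}4 .
\end{equation}

For $d=1,2$ we symmetrize over the three sides of the momentum triangle and let $B$ be the shortest:
\[
K=\int_{B<\min(1,C)}\frac{\d^dp}{S_d}\;\frac1{BC(1+B+C)}\Bigl[\frac1{B+C}+\frac1{B(1+C)}+\frac1{C(1+B)}\Bigr].
\]
With $B$ as radial variable the integrand is bounded and slowly varying. Low-order Gauss rules, evaluated by hand, give $K(1)\approx1.139$ and $K(2)\approx0.550$. We used five nodes on $0<p<1/2$ for $d=1$, and four radial by seven angular nodes for $d=2$. The coefficient of $\epsilon^2$ in $z$ contains $K$ only as $K/128$.

\paragraph{The constant $Y$.} In $d=2$ the Dotsenko--Fateev formula~\cite{DF} states that
\[
\int\frac{\d^2x\,\d^2x'\,|x-x'|^{4r}}{(|x||x-n||x'||x'-n|)^{4/3}}
=\frac{2\pi^2\,a(r)}{a(2r)\,a(\frac13)^2\,a(\frac13+r)^2\,a(\frac13-r)\,a(\frac13-2r)} .
\]
Its logarithmic derivative at $r=0$ gives $Y(2)=\frac34\ln3$.

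In $d=1$ each of the three intervals cut out by $0$ and $1$ has probability $1/3$. If both points lie in $(0,1)$, Selberg's integral gives the conditional mean $\frac34\ln3-5\pi/(4\sqrt3)$. The other cases follow from its two-interval version~\cite{FW} and from the maps that permute $0,1,\infty$. In units of $\pi/\sqrt3$, the mean is larger by
\begin{itemize}
\item $3/2$ if exactly one point lies in $(0,1)$,
\item $2$ if both lie in the same outer interval,
\item $5/2$ if they lie in different outer intervals.
\end{itemize}
Hence $Y(1)=\frac34\ln3+5\pi/(12\sqrt3)$.

\paragraph{The constant $W$.} In $d=1$ the integral in~(\ref{W}) splits into the twelve cyclic orderings of five points. Let $F_m$ be the contribution of an ordering in which $m$ neighbouring pairs are sides of the pentagon. The values $m=5,3,2,0$ occur $1,5,5,1$ times.

The monodromy relations for such integrals~\cite{Plahte} read $F_5=F_3+F_2$ and $F_0=F_3-F_2$. In $d=2$ the five-point formula of Kawai, Lewellen and Tye~\cite{KLT} expresses the integral as $\frac34(F_5F_2+F_3F_0)$.

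Let $\mathcal B=\Gamma(\frac13)^2/\Gamma(\frac23)$ and $f_m=F_m/\mathcal B^2$. The normalization $\pi^{d/2}a_0^3$ equals $3\mathcal B$ for $d=1$ and $\frac{\sqrt3}2\mathcal B^2$ for $d=2$. Therefore
\[
W(1)=\frac{6f_5+f_0}9,\qquad W(2)=\frac{f_5^2+f_0^2}2,
\]
where
\begin{align*}
f_5&={}_3F_2\bigl(\tfrac13,\tfrac13,\tfrac13;\tfrac23,\tfrac23;1\bigr)\approx1.32670,\\
f_0&=\frac{\Gamma(\frac23)^4}{\Gamma(\frac43)^2\,\mathcal B^2}\;{}_3F_2\bigl(\tfrac23,\tfrac23,\tfrac23;\tfrac43,\tfrac43;1\bigr)\approx0.22057 .
\end{align*}
These values come from six terms of each series and an Euler--Maclaurin tail. Table~2 collects all constants.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc|ccc}
$d$&$\rho$&$\Psi$&$L_2$&$Y$&$W$&$h$&$c_2$&$c_3$\\\hline
1&7.9499&6.9234&27.223&1.5797&0.90897&$-1.961$&5.449&$-267.0$\\
2&3.8716&3.2958&7.0317&0.8240&0.90439&$-0.942$&2.616&$-62.01$\\
3&$\pi^2/4$&2&$\pi^2/3$&&&$-0.585$&1.617&
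\end{tabular}
\caption{Constants of the expansion. The integrals $Y$ and $W$ were not evaluated for $d=3$.}
\end{table}

\subsection{Numerical results}

As in Ref.~\cite{Linder}, let $\mu=\sigma-d/3$, so that $\eb=3\mu/4$. Put $c=\frac9{16}(\frac34c_2-h)$. Equations~(\ref{mainz}), (\ref{mainnu}) and~(\ref{rel}) give, up to $O(\mu^3)$,
\begin{align}
z&=\frac d3+\frac7{16}\mu-c\,\mu^2,\\
\delta&=1-\frac{45\mu}{16d}+\Bigl(\frac{3c}d+\frac{945}{256d^2}\Bigr)\mu^2,\\
\theta&=\frac{27\mu}{16d}+\Bigl(\frac{3c}d-\frac{567}{256d^2}\Bigr)\mu^2 ,
\end{align}
with $c\approx3.402$, $1.633$ and $1.011$ for $d=1$, $2$ and $3$. In two dimensions,
\begin{gather}
\delta=1-\tfrac{45}{32}\mu+3.37\mu^2+\dots,\qquad \theta=\tfrac{27}{32}\mu+1.90\mu^2+\dots,\\
1/\nu=\tfrac23+\tfrac14\mu-1.471\mu^2+26.16\mu^3+\dots
\end{gather}
At $\sigma=3/4$ the new terms in $\delta$ and $\theta$ are already about a fifth of the one-loop terms. Deviations from the tangents drawn in Ref.~\cite{Linder} are thus expected even without finite-size effects. The large value of $c_3$ warns that the unresummed series are useful only for small $\mu$.

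Since $c_2>0>c_3$, the $[2/1]$ Pad\'e approximant of the Borel transform of $\kappa'$ has no pole on the positive axis. It gives
\begin{equation}\label{PB}
\frac1\nu\approx\sigma-\eb-\frac{c_2\eb^2}2\int_0^\infty\frac{t^2e^{-t}\,\d t}{1+|c_3|\,\eb\,t/(3c_2)} .
\end{equation}
Table~3 compares this estimate with published simulations. No parameter is fitted.

\begin{table}[h]
\centering
\begin{tabular}{cc|ccc|c}
$d$&$\sigma$&one loop&two loops&three loops, Eq.~(\ref{PB})&simulation\\\hline
1&0.4&0.350&0.336&0.345&0.355(9)\\
1&0.5&0.375&0.290&0.360&0.3503(12)\\\hline
2&3/4&0.688&0.677&0.683&0.683(2)\\
2&5/6&0.708&0.667&0.696&0.694(2)\\
2&9/10&0.725&0.645&0.706&0.699(1)\\
2&1&0.750&0.587&0.720&0.705(1)
\end{tabular}
\caption{Estimates of $1/\nu$. The one- and two-loop columns are not resummed. Simulation data are from Ref.~\cite{Gori} for $d=1$ and Ref.~\cite{Liu} for $d=2$.}
\end{table}

In two dimensions the three-loop estimate agrees with the data within about one error bar up to $\sigma=5/6$. At the larger values of $\sigma$, in both dimensions, a discrepancy remains, but it is only about a third of the one-loop discrepancy. At $d=1$, $\sigma=0.4$ the error bar is too large to discriminate between the approximations.

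\section{Conclusions}

We have carried the $\epsilon$-expansion of the long-range GEP one order further in both its dynamic and its static sector. The exponents $z$, $\nu_\parallel$, $\delta$ and $\theta$ are now known to order $\epsilon^2$, and $\nu$ and $\beta$ to order $\epsilon^3$.

Two simplifications make the calculation short. The ratio $\Gamma_s/\Gamma_\tau^{3/4}$ is free of subdivergences at two loops. The conformal tetrahedron is fixed to third order by its values when one vertex is a point. The resulting formulas reproduce the short-range series near six dimensions, including their logarithms and $\zeta(3)$ terms.

Being expansions around $\sigma=d/3$, the results do not locate the crossover to short-range behaviour. A resummed estimate of $z$ comparable to~(\ref{PB}) would require the three-loop dynamics, which remains open.

\end{document}
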